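\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

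\title{Coarse sectional curvature of Riemannian manifolds\\ and Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ollivier proposed non-expansion of the Wasserstein $\infty$-distance as a coarse form of non-negative sectional curvature, and asked how it relates to curvature in the sense of Alexandrov. We compute this distance for small balls of a weighted Riemannian manifold and find that it is governed by the generalized Ricci tensor alone. Non-expansion holds on every closed manifold of positive Ricci curvature, while it fails at all small scales on certain spheres of non-negative sectional curvature. We also construct, in every dimension at least three, an Alexandrov space of curvature at least one on which every random walk with a radial density has negative coarse Ricci curvature at all small scales.
\end{abstract}

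\tableofcontents

\section{Introduction and results}

Sectional and Ricci curvature both measure how quickly neighbouring geodesics approach one another. The first belongs to a single tangent plane, and the second is an average over the planes through a given direction. The mean displacement needed to carry one small ball onto another detects Ricci curvature, so one may expect the largest displacement to detect sectional curvature. We show that it does not.

We begin by fixing the objects involved. Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge2$ with distance $d$. The sign of the curvature tensor is such that $\la R(v,u)u,v\ra$ is the sectional curvature of an orthonormal pair $u,v$. For a smooth potential $V:M\to\R$ we write
$$
\Ric_V:=\Ric+2\Hess V .
$$
For probability measures on a compact metric space and $1\le p\le\infty$, the distance $W_p$ is the infimum, over all couplings, of the $L^p$ norm of $d$. It is non-decreasing in $p$.

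A random walk is a family $(m_x)$ of probability measures indexed by the points of the space. Its coarse Ricci curvature \cite{Oll09} is
$$
\kappa(x,y):=1-\frac{W_1(m_x,m_y)}{d(x,y)} .
$$
The model example is the uniform measure on a ball of radius $\eps$. Von Renesse and Sturm \cite{vRS} characterized lower Ricci bounds by the asymptotic contraction of these measures, and Ollivier \cite{Oll09} identified the leading term of $\kappa$. Arnaudon, Li and Petko \cite{ALP} treated balls weighted by $e^{-V}$ and obtained $\eps^2\Ric_V/(2(n+2))$.

In Problem P of \cite{Oll10}, Ollivier considers the stronger condition
\begin{equation}\label{eq:P}
W_\infty(m_x,m_y)\le d(x,y)\qquad\text{for all }x,y .
\end{equation}
It is put forward there as an equivalent of non-negative sectional curvature on Riemannian manifolds. He asks whether it can yield an actual value for the sectional curvature, and whether it is related to Alexandrov's curvature bounds. Under the name of non-negative sectional curvature, \eqref{eq:P} has since become a working hypothesis for Markov chains \cite{Ped,Mun}. In particular, Caputo, M\"unch and Salez \cite{CMS} use it to pass from Wasserstein contraction to entropy contraction.

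The name is suggested by the coupling by parallel transport, which stretches some distances as soon as one sectional curvature is negative. Condition \eqref{eq:P}, however, allows any coupling. For the heat kernel, $W_\infty$ contraction is known to be equivalent to a lower Ricci bound \cite{vRS}. There the curvature is averaged along infinitely many infinitesimal steps, and the argument gives no information on a single step of bounded length. Transport characterizations of sectional curvature do exist, but they rely on measures of lower dimension \cite{KM} or on matrix-valued entropies \cite{ARS}.

Problem S of \cite{Oll10} concerns the opposite direction. It asks whether positively curved Alexandrov spaces have positive coarse Ricci curvature for a reasonable choice of $m_x$. The heat kernel is such a choice, by \cite{Pet,ZZ,GKO,AGS}. For the model example of balls, the best bound we know of is that of Kitabeppu \cite{Kit}, which gives $\kappa\ge1-2n$ under non-negative curvature and does not decide the sign.

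Our method comes from \cite{ALP}. There, parallel transport is corrected by a quadratic field whose divergence cancels the change of density between two balls, and the resulting cost is matched from below by the signed distance to a hypersurface. The corrected map is far from unique. We add to it a divergence-free field which leaves the mean displacement unchanged to leading order, but spreads the displacement evenly over each slice of the ball. The signed distance then shows that no further improvement is possible.

\subsection*{Main results}

For $x\in M$ and $\eps>0$, let $\nu_x^\eps$ be the normalized restriction of $e^{-V}\vol$ to the ball $B_\eps(x)$. When $V=0$ we denote it by $\mu_x^\eps$. We write $a_-:=\max(-a,0)$.

\begin{theorem}\label{thm:expansion}
Let $v\in T_xM$ be a unit vector and $y=\exp_x(\delta v)$. For all sufficiently small $\delta,\eps>0$,
\begin{equation}\label{eq:expansion}
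W_\infty(\nu_x^\eps,\nu_y^\eps)=\delta\Big(1+\frac{\eps^2}{2(n+1)}\,\Ric_V(v,v)_-\Big)+O(\delta\eps^3+\delta^2\eps^2).
\end{equation}
If $\Ric_V(v,v)>0$, then $W_\infty(\nu_x^\eps,\nu_y^\eps)=\delta$ exactly once $\delta$ and $\eps$ are small enough.
\end{theorem}

Thus the rescaled coarse sectional curvature converges, and its limit carries no information on individual planes:
$$
\lim_{\eps,\delta\to0}\frac{2(n+1)}{\eps^2}\Big(1-\frac{W_\infty(\nu_x^\eps,\nu_y^\eps)}{d(x,y)}\Big)=\min\big(\Ric_V(v,v),0\big).
$$

The phenomenon is not particular to balls. Given an $O(n)$-invariant probability measure $\sigma$ on $\R^n$, the \emph{geodesic random walk} with step law $\sigma$ is $m_x=(\exp_x)_*\sigma$, where $T_xM$ is identified with $\R^n$ by any isometry. We call it non-trivial if $\sigma\ne\delta_0$.

\begin{theorem}\label{thm:criterion}
\begin{enumerate}
\item[(i)] If $\Ric_V>0$, then $(\nu_x^\eps)$ satisfies \eqref{eq:P} for all sufficiently small $\eps$. If it satisfies \eqref{eq:P} along a sequence $\eps\to0$, then $\Ric_V\ge0$.
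\item[(ii)] If $\Ric>0$, there is $\eps>0$ such that every geodesic random walk with steps of length at most $\eps$ satisfies \eqref{eq:P}. If \eqref{eq:P} holds for non-trivial geodesic random walks with arbitrarily short steps, then $\Ric\ge0$.
\end{enumerate}
\end{theorem}

Hence \eqref{eq:P} does not imply non-negative sectional curvature, as suitable Berger spheres show already in dimension three. It does not even imply that such a metric exists. Connected sums of any number of copies of $\Sp^2\times\Sp^2$ carry positive Ricci curvature \cite{SY}, whereas non-negative sectional curvature bounds the Betti numbers \cite{Gro}.

For balls, the reverse implication fails as well.

\begin{theorem}\label{thm:smooth}
For every $n\ge4$ there are a smooth metric of non-negative sectional curvature on $\Sp^n$ and $c>0$ with the following property. For all sufficiently small $\eps$ there are $x\ne y$ with
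$$
W_1(\mu_x^\eps,\mu_y^\eps)\ge(1+c\eps^4)\,d(x,y).
$$
\end{theorem}

On singular spaces the failure is of order one, and no choice of radial weight repairs it. Call a bounded Borel function $\varphi:[0,\infty)\to[0,\infty)$ a \emph{profile} if it is positive near $0$ and $\int_0^\infty\varphi(r)r^{n-1}dr<\infty$. Examples are $\mathbf 1_{[0,1)}$ and $e^{-r^2}$. On a compact $n$-dimensional Alexandrov space, let $m_x^{\varphi,\eps}$ be the probability measure proportional to $\varphi(d(x,\cdot)/\eps)\,\mathcal H^n$.

\begin{theorem}\label{thm:alexandrov}
For every $n\ge3$ there are an Alexandrov space $X$ of curvature at least $1$, homeomorphic to $\Sp^n$, and $c>0$ with the following property. For every profile $\varphi$ and all sufficiently small $\eps$ there are $x\neq y$ in $X$ with
$$
W_1(m_x^{\varphi,\eps},m_y^{\varphi,\eps})\ge(1+c)\,d(x,y).
$$
\end{theorem}

\begin{remark}
Problems P and S leave the random walk unspecified. For the ball walk, our results answer both of the above questions in Problem P negatively: \eqref{eq:P} neither implies nor follows from Alexandrov's condition. They also answer Problem S negatively for all walks with a radial density. Since $X$ is an $\mathrm{RCD}(n-1,n)$ space \cite{Pet,ZZ,GKO,AGS}, the characterization of Ricci bounds by balls in \cite{vRS} does not extend to that class. We do not decide Theorem~\ref{thm:smooth} for $n\le3$, nor Theorem~\ref{thm:alexandrov} for $n=2$.
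\end{remark}

\begin{remark}
In Sections~\ref{sec:speed} and~\ref{sec:wasserstein}, the constants $C$ and those in $O(\cdot)$ depend only on $M$ and $V$. By compactness they are uniform in the base point and the direction. The radius $\eps$ is always smaller than the injectivity radius.
\end{remark}

Section~\ref{sec:speed} contains two pointwise estimates, which are turned into Theorems~\ref{thm:expansion} and~\ref{thm:criterion} in Section~\ref{sec:wasserstein}. The two examples are constructed in Section~\ref{sec:examples}. A mean value expansion is proved in the appendix.

\section{Pointwise speed estimates}\label{sec:speed}

We move the centre of a ball along a geodesic and let the points of the ball flow at the same time. This section estimates the speed of a single point.

\begin{notation}\label{not:frame}
Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$. A parallel orthonormal frame identifies every $T_{\gamma(t)}M$ with $\R^n$, and $\dot\gamma(t)$ with a constant unit vector $v$. We always decompose $w\in\R^n$ as
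$$
w=sv+u,\qquad u\perp v .
$$
Set $\Phi_t(w):=\exp_{\gamma(t)}w$. Let $R_t$ be the symmetric endomorphism $u\mapsto R_{\gamma(t)}(u,v)v$ of $v^\perp$, so that $\tr R_t=\Ric_{\gamma(t)}(v,v)$. The tangent space at $\Phi_t(w)$ is identified with $\R^n$ by parallel transport along $r\mapsto\Phi_t(rw)$. For $Z\in\R^n$ put
$$
Y_t(w,Z):=\partial_t\Phi_t(w)+D\Phi_t(w)Z .
$$
A curve $t\mapsto\Phi_t(w_t)$ has velocity $Y_t(w_t,\dot w_t)$.
\end{notation}

\subsection{Transport speed estimate}

The inequality in \eqref{eq:P} leaves no room for an error on the axis $u=0$. We therefore keep track of the factors of $|u|$.

\begin{lemma}\label{lem:speed}
For $|w|$ and $|Z|$ sufficiently small,
\begin{align}
Y_t(w,Z)&=v+O(|w||u|+|Z|),\label{eq:Y}\\
|Y_t(w,Z)|&=1-\tfrac12\la R_tu,u\ra+\la Z,v\ra+O(|w||u|^2+|Z|^2).\label{eq:speed}
\end{align}
\end{lemma}

\begin{proof}
We have $Y_t(w,Z)=J(1)$, where $J$ is the Jacobi field along $r\mapsto\Phi_t(rw)$ with $J(0)=v$ and $J'(0)=Z$. In the parallel frame write $J(r)=v+rZ+e(r)$. Then $e(0)=e'(0)=0$ and
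$$
e''=-R(v+rZ+e,w)w ,
$$
with $R$ evaluated at $\Phi_t(rw)$. Since $R(v,w)=R(v,u)$, Gr\"onwall's lemma gives $|e|\le C(|w||u|+|w|^2|Z|)$. This proves \eqref{eq:Y}.

By antisymmetry in the last two arguments, $\la R(J,w)w,v\ra=\la R(J,w)u,v\ra$. The components of $R$ in the parallel frame vary by $O(|w|)$, so
\begin{align*}
\la e'',v\ra&=-\la R(v,u)u,v\ra-\la R(rZ+e,w)u,v\ra\\
&=-\la R_tu,u\ra+O(|w||u|^2+|w||u||Z|).
\end{align*}
Integrate twice and use $2|w||u||Z|\le|w|^2|u|^2+|Z|^2$. This gives
$$
|J(1)|^2=1+2\la Z+e(1),v\ra+|Z+e(1)|^2=1-\la R_tu,u\ra+2\la Z,v\ra+O(|w||u|^2+|Z|^2),
$$
and \eqref{eq:speed} follows on taking square roots.
\end{proof}

\subsection{Projection speed estimate}

As in \cite{Oll09,ALP}, let $f$ be the signed distance to a small piece of the hypersurface $\exp_x(v^\perp)$, with $\nabla f(x)=v$. On a convex ball around $x$ of uniform radius, $f$ is smooth and $1$-Lipschitz, with uniformly bounded derivatives. It satisfies $|\nabla f|=1$ and $\nabla f(\gamma(t))=v$.

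\begin{lemma}\label{lem:projection}
For $|t|$, $|w|$ and $|Z|$ sufficiently small, $f(\Phi_0(w))=s+O(|w|^3)$ and
$$
\big\la\nabla f(\Phi_t(w)),Y_t(w,Z)\big\ra=|Y_t(w,Z)|+O\big(|w|^2(|w|+|t|)^2+|Z|^2\big).
$$
\end{lemma}

\begin{proof}
The second fundamental form of $\exp_x(v^\perp)$ vanishes at $x$, and $\Hess f(\nabla f,\cdot)=0$. Hence $\Hess f(x)=0$, which gives the first claim and $|\Hess f(z)|\le Cd(x,z)$. Integrating along $r\mapsto\Phi_t(rw)$ we find
$$
\nabla f(\Phi_t(w))=v+O\big(|w|(|w|+|t|)\big).
$$
The second claim follows from \eqref{eq:Y} and the identity $\la\nabla f,Y\ra=|Y|\big(1-\frac12\big|\nabla f-Y/|Y|\big|^2\big)$.
\end{proof}

\section{Wasserstein distance estimates}\label{sec:wasserstein}

\subsection{Geodesic random walks}

We start with geodesic random walks, for which there is no change of density and the mechanism is seen most easily.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(ii)]
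Let $R_t^\circ:=R_t-\frac{\tr R_t}{n-1}\mathrm{Id}$ be the traceless part of $R_t$, and define
$$
U_t(w):=\tfrac12\la R_t^\circ u,u\ra\,v-\tfrac12\,s\,R_t^\circ u .
$$
Then $\la U_t(w),w\ra=0$ and $\dv U_t=-\frac12s\tr R_t^\circ=0$. The flow $\Psi_t$ of $U_t$ thus preserves both $|w|$ and Lebesgue measure. By continuity it preserves the uniform measure on every sphere centred at $0$, and hence every step law $\sigma$. Consequently $\Phi_t\circ\Psi_t$ maps $\sigma$ to $m_{\gamma(t)}$.

Suppose that $\sigma$ is supported in $\{|w|\le\eps\}$. Since $|U_t(w)|\le C|w||u|$, Lemma~\ref{lem:speed} gives
$$
|Y_t(w,U_t(w))|=1-\Big(\frac{\Ric_{\gamma(t)}(v,v)}{2(n-1)}+O(\eps)\Big)|u|^2 .
$$
If $\Ric>0$ and $\eps$ is small, this is at most $1$. Let $\gamma$ be a minimizing geodesic from $x$ to $y$ and $\delta=d(x,y)$. For $w$ with law $\sigma$, the pair $(\Phi_0(w),\Phi_\delta(\Psi_\delta w))$ couples $m_x$ and $m_y$. Its two points are joined by a curve of length at most $\delta$, which proves \eqref{eq:P}.

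For the converse, apply Lemmas~\ref{lem:speed} and~\ref{lem:projection} with $t=0$ and $Z=0$:
$$
\frac{d}{dt}\Big|_{t=0}\int f\,dm_{\gamma(t)}=1-\Big(\frac{\Ric_x(v,v)}{2n}+O(\eps)\Big)\int|w|^2d\sigma .
$$
Under \eqref{eq:P} the left side is at most $1$. Letting $\eps\to0$ gives $\Ric_x(v,v)\ge0$.
\end{proof}

\subsection{An exact transport flow}

We turn to the measures $\nu_x^\eps$. The following is the linear theorem of Dacorogna and Moser \cite[Theorem 2]{DM}, see also \cite[Chapter 9]{CDK}.

\begin{lemma}\label{lem:DM}
Let $\mathbb B$ be the closed unit ball of $\R^n$. There is a bounded linear operator
$$
\mathcal D:\Big\{g\in C^{0,1/2}(\mathbb B):\int_{\mathbb B}g=0\Big\}\to C^{1,1/2}(\mathbb B;\R^n)
$$
such that $\dv\mathcal Dg=g$ in $\mathbb B$ and $\mathcal Dg=0$ on $\partial\mathbb B$.
\end{lemma}

\begin{notation}
The pull-back of $\nu^\eps_{\gamma(t)}$ by $\Phi_t$ has a density $\rho_t$ on $\eps\mathbb B$, given by
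$$
\rho_t=\frac{e^{a_t}}{\int_{\eps\mathbb B}e^{a_t}},\qquad a_t(w):=V(\gamma(t))-V(\Phi_t(w))+\log\det D\Phi_t(w).
$$
We write $H_t:=\nabla_{\dot\gamma(t)}\nabla V\in\R^n$ and
$$
K_t:=\Ric_V(\dot\gamma(t),\dot\gamma(t))=\tr R_t+2\la H_t,v\ra .
$$
\end{notation}

\begin{definition}
Let $B_t:=-\frac14R_t+\frac{K_t}{4(n+1)}\mathrm{Id}$, acting on $v^\perp$, and
\begin{equation}\label{eq:Z0}
Z^0_t(w):=-\tfrac12(\eps^2-|w|^2)H_t+\Big[(\eps^2-|w|^2)\tr B_t-2\la B_tu,u\ra\Big]v+2sB_tu .
\end{equation}
\end{definition}

\begin{remark}
The first term of \eqref{eq:Z0} is the infinitesimal form of the correction introduced in \cite{ALP}. The remaining terms form a divergence-free field tangent to the boundary, for any symmetric $B_t$. Such a field cannot change the flux through a slice $\{s=\mathrm{const}\}$, but it can redistribute that flux within the slice. Our choice of $B_t$ makes the speed constant on each slice to leading order, and only the trace of $R_t$ survives.
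\end{remark}

\begin{lemma}\label{lem:Z0}
The field $Z_t^0$ is tangent to the sphere $\{|w|=\eps\}$, and
$$
\dv Z^0_t=\la H_t,w\ra,\qquad \la Z_t^0,v\ra-\tfrac12\la R_tu,u\ra=-\frac{K_t}{2(n+1)}(\eps^2-s^2).
$$
\end{lemma}

\begin{proof}
On the sphere, $\la Z_t^0,w\ra=-2s\la B_tu,u\ra+2s\la B_tu,u\ra=0$. The divergences of the three terms in \eqref{eq:Z0} are $\la H_t,w\ra$, $-2s\tr B_t$ and $2s\tr B_t$. For the last identity put $\beta=K_t/(4(n+1))$. Then
$$
\tr B_t-\tfrac12\la H_t,v\ra=(n-1)\beta-\tfrac14K_t=-2\beta,\qquad -2\la B_tu,u\ra=\tfrac12\la R_tu,u\ra-2\beta|u|^2 .
$$
The left side of the identity is therefore $-2\beta(\eps^2-|w|^2+|u|^2)=-2\beta(\eps^2-s^2)$.
\end{proof}

\begin{proposition}\label{prop:flow}
For sufficiently small $\eps$ there is a vector field $Z_t$ on $\eps\mathbb B$ whose flow $\Psi_t$ preserves $\eps\mathbb B$ and maps $\rho_0\,dw$ to $\rho_t\,dw$. It satisfies $|Z_t|\le C\eps^2$ and
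\begin{equation}\label{eq:slice}
|Y_t(w,Z_t(w))|=1-\Big(\frac{K_t}{2(n+1)}+O(\eps)\Big)(\eps^2-s^2).
\end{equation}
\end{proposition}

\begin{proof}
For a function on $\eps\mathbb B$ write $\|g\|_\eps:=\sup|g|+\eps\sup|\nabla g|$. The function $a_t(w)$ is smooth in $(t,w)$, with $a_t(0)=0$ and $\nabla a_t(0)=-\nabla V(\gamma(t))$. Hence $\|\partial_ta_t+\la H_t,\cdot\ra\|_\eps\le C\eps^2$. Since $\rho_t$ is constant up to a factor $1+O(\eps)$, it follows that $\int\partial_ta_t\,\rho_t\,dw=O(\eps^2)$. Therefore
$$
\|\partial_t\log\rho_t+\la H_t,\cdot\ra\|_\eps\le C\eps^2 .
$$
Define the error $E_t$ by
$$
\rho_tE_t:=\partial_t\rho_t+\dv(\rho_tZ_t^0),\qquad\text{that is,}\qquad E_t=\partial_t\log\rho_t+\dv Z^0_t+\la\nabla a_t,Z_t^0\ra .
$$
By Lemma~\ref{lem:Z0} the linear terms cancel, and $\|Z_t^0\|_\eps\le C\eps^2$. So $\|E_t\|_\eps\le C\eps^2$. Moreover $\int\rho_tE_t=0$, because $\rho_t$ is a probability density and $Z^0_t$ is tangent to the boundary.

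The function $g_t(\omega):=\eps^n(\rho_tE_t)(\eps\omega)$ on $\mathbb B$ thus has integral zero and $C^1$ norm $O(\eps^2)$. With the operator of Lemma~\ref{lem:DM}, set
$$
Z_t^1(w):=-\frac{\eps^{1-n}}{\rho_t(w)}\,(\mathcal Dg_t)(w/\eps),\qquad Z_t:=Z_t^0+Z_t^1 .
$$
Then $\partial_t\rho_t+\dv(\rho_tZ_t)=0$. The field $Z_t$ is continuous in $t$ with values in $C^1$ and is tangent to the boundary. Its flow therefore preserves the ball and transports $\rho_0$ to $\rho_t$.

As $\mathcal Dg_t$ vanishes on $\partial\mathbb B$ and has gradient $O(\eps^2)$,
$$
|Z_t^1(w)|\le C\eps^2(\eps-|w|)\le C\eps(\eps^2-|w|^2).
$$
Put $q:=\eps^2-s^2=(\eps^2-|w|^2)+|u|^2$. We have $|u|^2\le q$, $|Z_t^1|\le C\eps q$ and $|Z_t|\le C\eps\sqrt q$. The error term in \eqref{eq:speed} and the contribution $\la Z^1_t,v\ra$ are thus $O(\eps q)$. Now \eqref{eq:slice} follows from Lemma~\ref{lem:Z0}.
\end{proof}

\subsection{Matching upper and lower bounds}

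For $y=\gamma(\delta)$, Proposition~\ref{prop:flow} shows that
$$
T:=\Phi_\delta\circ\Psi_\delta\circ\Phi_0^{-1}
$$
maps $\nu_x^\eps$ exactly onto $\nu_y^\eps$. A point $z=\Phi_0(w)$ is joined to $Tz$ by the curve $t\mapsto\Phi_t(\Psi_tw)$, whose speed is given by \eqref{eq:slice}. For every $\delta>0$ we obtain
\begin{equation}\label{eq:upper}
W_\infty(\nu_x^\eps,\nu_y^\eps)\le\delta+\eps^2\int_0^\delta\Big(\frac{K_t}{2(n+1)}-C\eps\Big)_-dt .
\end{equation}
For small $\delta$, the displacement of each point is determined by its signed distance $f$.

\begin{lemma}\label{lem:displacement}
For $\delta,\eps$ sufficiently small and $z\in B_\eps(x)$, both $d(z,Tz)$ and $f(Tz)-f(z)$ are equal to
$$
\delta\Big(1-\frac{K_0}{2(n+1)}\big(\eps^2-f(z)^2\big)\Big)+O(\delta\eps^3+\delta^2\eps^2).
$$
\end{lemma}

\begin{proof}
Let $z=\Phi_0(w)$ and $s_t=\la\Psi_tw,v\ra$. For $0\le t\le\delta$ we have $K_t=K_0+O(\delta)$ and $s_t=s_0+O(\delta\eps^2)$. Also $s_0=f(z)+O(\eps^3)$ by Lemma~\ref{lem:projection}. By \eqref{eq:slice}, the length $L$ of the curve from $z$ to $Tz$ has the stated expansion. Lemma~\ref{lem:projection} gives $f(Tz)-f(z)=L+O(\delta\eps^2(\eps+\delta)^2)$. Finally, $f(Tz)-f(z)\le d(z,Tz)\le L$.
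\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
The upper bound in \eqref{eq:expansion} follows from \eqref{eq:upper}, since $K_t=K_0+O(\delta)$. If $K_0>0$, the integral in \eqref{eq:upper} vanishes for small $\delta$ and $\eps$.

The point $\gamma(\delta+\eps)$ lies in the support of $\nu_y^\eps$ and has distance $\delta$ from the support of $\nu_x^\eps$. Hence $W_\infty(\nu_x^\eps,\nu_y^\eps)\ge\delta$. This completes the proof when $K_0\ge0$.

Suppose that $K_0<0$, and set
$$
D:=\delta\Big(1-\frac{K_0\,\eps^2}{2(n+1)}\Big)-C(\delta\eps^3+\delta^2\eps^2),
$$
where $C$ is the constant of Lemma~\ref{lem:displacement}. For $0<a\le\eps$ we have $a+\delta K_0a^2/(2(n+1))\ge0$ when $\delta$ and $\eps$ are small. By that lemma, $f(z)>0$ implies $f(Tz)\ge D$. Consequently
$$
\nu_y^\eps(f\ge D)\ge\nu_x^\eps(f>0).
$$
If some coupling moved all mass by at most $D'<D$, then, $f$ being $1$-Lipschitz, we would have
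$$
\nu_x^\eps(f\ge D-D')\ge\nu_y^\eps(f\ge D)\ge\nu_x^\eps(f>0).
$$
This is impossible, since $\{0<f<D-D'\}$ has positive $\nu_x^\eps$-measure. So $W_\infty(\nu_x^\eps,\nu_y^\eps)\ge D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i)]
If $\Ric_V>0$, then $K_t$ has a positive lower bound over all unit speed geodesics. For small $\eps$ the integrand in \eqref{eq:upper} vanishes, and we take $\gamma$ to be a minimizing geodesic from $x$ to $y$. If $\Ric_V(v,v)<0$ for some unit vector $v$, then \eqref{eq:expansion} with $\delta=\eps$ contradicts \eqref{eq:P} for all small $\eps$.
\end{proof}

\begin{remark}
By \eqref{eq:upper} and \eqref{eq:expansion}, the relaxed condition $W_\infty(\nu_x^\eps,\nu_y^\eps)\le(1+o(\eps^2))\,d(x,y)$, uniformly in $x$ and $y$, is equivalent to $\Ric_V\ge0$.
\end{remark}

\begin{remark}
The map $T$ is asymptotically optimal for finite exponents too. The mean of $\eps^2-f^2$ under $\nu_x^\eps$ is $\frac{n+1}{n+2}\eps^2+O(\eps^3)$, and
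$$
\int(f\circ T-f)\,d\nu_x^\eps\le W_p(\nu_x^\eps,\nu_y^\eps)\le\|d(\cdot,T\cdot)\|_{L^p(\nu_x^\eps)}.
$$
For each fixed $p<\infty$, Lemma~\ref{lem:displacement} therefore gives
$$
W_p(\nu_x^\eps,\nu_y^\eps)=\delta\Big(1-\frac{\eps^2}{2(n+2)}\Ric_V(v,v)\Big)+O_p(\delta\eps^3+\delta^2\eps^2).
$$
The case $p=1$ is the main theorem of \cite{ALP}. No exponent $p\in[1,\infty]$ sees an individual sectional curvature at order $\eps^2$.
\end{remark}

\section{Counterexamples in non-negative curvature}\label{sec:examples}

Both examples use only the lower bound on $W_1$. In each of them we take a $1$-Lipschitz function built from the signed distance to a hypersurface, and show that averaging increases its Lipschitz constant.

\subsection{Smooth spheres}

Let $A_\eps f(x):=\int f\,d\mu_x^\eps$, and let $\Sc$ denote the scalar curvature. We need the following expansion, of the type studied by Gray and Willmore \cite{GW}. A proof is included in the appendix.

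\begin{lemma}\label{lem:mean}
If $f$ is smooth near $p\in M$, then in $C^1$ on a neighbourhood of $p$,
$$
A_\eps f=f+\frac{\eps^2\Delta f}{2(n+2)}+\frac{\eps^4Lf}{24(n+2)(n+4)}+O(\eps^6),
$$
where
$$
Lf:=3\Delta^2f-2\la\Ric,\Hess f\ra-3\la\nabla\Sc,\nabla f\ra+\frac{4}{n+2}\Sc\,\Delta f .
$$
\end{lemma}

The term containing $\nabla\Sc$ is a drift. We shall make it expand distances at a point where the Ricci curvature in the direction of motion vanishes.

\begin{notation}
Let $m=n-1\ge3$ and let $g_0$ be the round metric on $\Sp^m$. Choose a smooth even function $r$ on $[-\frac\pi2,\frac\pi2]$ with $r(s)=1-s^4$ near $0$, with $r(s)=\cos s$ near $\pm\frac\pi2$, and with $r''<0$ for $0<|s|<\frac\pi2$. Then $ds^2+r^2g_0$ is a smooth metric on $\Sp^n$ of non-negative sectional curvature.

Let $y=(y_1,\dots,y_m)$ be normal coordinates at a point of $\Sp^m$. Fix a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For small $\alpha,\beta>0$ define
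$$
Q:=40\,\chi(|y|/\beta)\Big(\sum_iy_i\,dy_i\Big)^2,\qquad h_s:=r(s)^2g_0-s^2\chi(s/\alpha)\,Q,\qquad g:=ds^2+h_s .
$$
\end{notation}

\begin{lemma}\label{lem:sec}
If $\alpha$ and $\beta/\alpha$ are sufficiently small, then $g$ has non-negative sectional curvature.
\end{lemma}

\begin{proof}
We only need to consider $|s|\le\alpha$. The constants below are independent of $\alpha$ and $\beta$. We have $Q\ge0$ and $|\nabla^jQ|\le C\beta^{2-j}$ for $j=0,1,2$. Put $\psi(s)=s^2\chi(s/\alpha)$, so that $|\psi'|\le C|s|$ and $|\psi''|\le C$, with $\psi''=2$ for $|s|\le\alpha/2$. The second fundamental form of the slices is
$$
\II=\tfrac12\partial_sh_s=\frac{r'}{r}h_s+\Big(\frac{r'}{r}\psi-\tfrac12\psi'\Big)Q .
$$
Hence $|\II|\le C|s|$ and $|\nabla^{h_s}\II|\le C\beta|s|$. Also $\|h_s-g_0\|_{C^2}\le C\alpha^2$.

Let $e,e'$ be orthonormal and tangent to a slice. The Gauss and Codazzi equations give
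$$
\la R(e,e')e',e\ra\ge\tfrac12,\qquad|\la R(e,\partial_s)e',e\ra|\le C\beta|s| .
$$
The Riccati equation gives
$$
\la R(e,\partial_s)\partial_s,e\ra\ge-\tfrac12\partial_s^2h_s(e,e)=(12s^2-28s^6)g_0(e,e)+\tfrac12\psi''Q(e,e).
$$
The last term is non-negative for $|s|\le\alpha/2$, and is at least $-C\beta^2\ge-s^2$ otherwise. The right side is therefore at least $10s^2$.

Every tangent plane has an orthonormal basis of the form $e$, $a\partial_s+be'$. Its curvature is at least $10a^2s^2-C\beta|abs|+\frac12b^2$, which is non-negative for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take $g$ from Lemma~\ref{lem:sec} and let $p$ be the point $s=0$, $y=0$. The function $f=s$ is $1$-Lipschitz on $\Sp^n$, and the curve $\gamma(t)=(t,0)$ is a unit speed geodesic. Hence
\begin{equation}\label{eq:dualsmooth}
\liminf_{\delta\downarrow0}\frac{W_1(\mu_p^\eps,\mu_{\gamma(\delta)}^\eps)}{\delta}\ge\partial_s(A_\eps f)(p).
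\end{equation}

Near $p$ both cutoffs equal $1$. There $\Hess f=\II$ vanishes to third order at $p$, and
$$
\Delta f=-4ms^3-40s|y|^2+O\big((|s|+|y|)^5\big).
$$
The derivatives of $\Delta f$, $\Sc\,\Delta f$ and $\la\Ric,\Hess f\ra$ therefore vanish at $p$. Third derivatives of $\Delta f$ at $p$ can be computed as in Euclidean space, which gives
$$
\partial_s\Delta^2f(p)=-24m-80m=-104m .
$$

It remains to compute the derivative of $\la\nabla\Sc,\nabla f\ra=\partial_s\Sc$. We use
$$
\Sc=\Sc(h_s)-2\partial_s\Delta f-(\Delta f)^2-|\II|^2 .
$$
The linearization of scalar curvature at $g_0$ in the direction $Q$ is
$$
\dv\dv Q-\Delta\tr Q-\la\Ric_{g_0},Q\ra .
$$
At $y=0$ it equals $40(m(m+1)-2m)=40m(m-1)$. Along $\gamma$ we thus have
$$
\Sc=m(m-1)-40m(m-1)s^2+24ms^2+O(s^4).
$$
It follows that
$$
\partial_sLf(p)=3\big(-104m+80m(m-1)-48m\big)=24m(10m-29).
$$
By Lemma~\ref{lem:mean},
$$
\partial_s(A_\eps f)(p)=1+\frac{(n-1)(10n-39)}{(n+2)(n+4)}\,\eps^4+O(\eps^6).
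$$
The coefficient is positive for $n\ge4$, and the theorem follows from \eqref{eq:dualsmooth}.
\end{proof}

\subsection{Alexandrov spaces}

The space $X$ will be an iterated spherical suspension of a surface $\Sigma$ close to the round sphere. We first construct the surface. Write $(t_1,t_2,t_3)$ for the coordinates on $\Sp^2\subset\R^3$ and $\iota$ for the reflection $t_3\mapsto-t_3$.

\begin{proposition}\label{prop:surface}
There are a smooth $\iota$-invariant metric on $\Sigma=\Sp^2$ of Gauss curvature greater than $1$, a Lipschitz function $f$ on $\Sigma$ with
\begin{equation}\label{eq:eikonal}
f\circ\iota=-f,\qquad f^2+|\nabla f|^2\le1\quad\text{a.e.},
\end{equation}
and a point $\xi\ne\iota\xi$, such that
\begin{equation}\label{eq:gain}
\mathcal A(\xi):=\frac{3}{|\Sigma|}\int_\Sigma f(\theta)\cos d_\Sigma(\xi,\theta)\,d\theta>\tfrac12\,d_\Sigma(\xi,\iota\xi).
\end{equation}
\end{proposition}

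\begin{proof}
\emph{Step 1: the metric.} Let $g_0$ be the round metric, with area element $dA_0$. Take polar coordinates at $\xi_0=(1,0,0)$ such that $t_1=\cos r$ and $t_3=\sin r\cos\omega$. The function
$$
P:=\cos^2\omega\,\cos r\,(1+\cos r)
$$
is bounded on $\Sp^2$ and continuous away from $\xi_0$. It vanishes at the two points $(1,\pm1,0)/\sqrt2$ and is negative at the two points $(-1,0,\pm1)/\sqrt2$. These four points sum to zero.

Place at each of them a copy of one narrow, non-negative, rotationally symmetric bump, and add a small positive constant. We obtain a smooth $\iota$-invariant function $k>0$, orthogonal to $t_1,t_2,t_3$, with
\begin{equation}\label{eq:kP}
\int_{\Sp^2}kP\,dA_0<0 .
\end{equation}
The kernel of $\Delta+2$ is spanned by $t_1,t_2,t_3$. So there is a smooth $\iota$-invariant $\lambda$ with $(\Delta+2)\lambda=-k$. The metric $g_\eta:=e^{2\eta\lambda}g_0$ has curvature
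$$
e^{-2\eta\lambda}(1-\eta\Delta\lambda)=1+\eta k+O(\eta^2),
$$
which exceeds $1$ for small $\eta>0$. We take $\Sigma=(\Sp^2,g_\eta)$. In the rest of the proof, $\nabla$ and $\la\cdot,\cdot\ra$ refer to $g_0$.

\emph{Step 2: the function.} Let $\vartheta=\arcsin t_3$ be the latitude, and define $F:=\cos\vartheta\int_0^\vartheta\lambda\,d\vartheta'$, the integral being taken along meridians. The function $F$ is Lipschitz and odd under $\iota$. Away from the poles it satisfies
\begin{equation}\label{eq:F}
t_3F+\la\nabla t_3,\nabla F\ra=\lambda\cos^2\vartheta=\lambda|\nabla t_3|^2 .
\end{equation}
Since $t_3^2+|\nabla t_3|^2=1$, we get
$$
(t_3+\eta F)^2+e^{-2\eta\lambda}|\nabla(t_3+\eta F)|^2=1+O(\eta^2).
$$
For a suitable constant $C$, the function $f:=(t_3+\eta F)/(1+C\eta^2)$ therefore satisfies \eqref{eq:eikonal} with respect to $g_\eta$.

\emph{Step 3: polar coordinates.} Let $\Xi_\eta(r,\omega)$ be the point at time $r$ on the unit speed $g_\eta$-geodesic leaving $\xi_0$ at angle $\omega$. Then $\Xi_\eta^*g_\eta=dr^2+J_\eta^2\,d\omega^2$. By the Jacobi equation, $J_\eta=\sin r+\eta j+O(\eta^2)$ on $[0,\pi]$, where
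\begin{equation}\label{eq:j}
\partial_r^2j+j=-k\sin r,\qquad j=\partial_rj=0\quad\text{at }r=0 .
\end{equation}
The derivative $N:=\partial_\eta\Xi_\eta|_{\eta=0}$ is a bounded smooth vector field on $\{0<r<\pi\}$. Differentiating $\Xi_\eta^*g_\eta$ in $\eta$ gives
\begin{equation}\label{eq:Lie}
2\lambda g_0+\mathcal L_Ng_0=2j\sin r\,d\omega^2 .
\end{equation}
As $F$ is Lipschitz, $f\circ\Xi_\eta=t_3+\eta G+O(\eta^2)$ with $G:=F+Nt_3$.

Applying $N$ to $t_3^2+|\nabla t_3|^2=1$ yields
$$
t_3\,Nt_3+\la\nabla t_3,\nabla Nt_3\ra=\tfrac12(\mathcal L_Ng_0)(\nabla t_3,\nabla t_3).
$$
We add \eqref{eq:F}, and use \eqref{eq:Lie} and $d\omega(\nabla t_3)=-\sin\omega/\sin r$. This gives
$$
t_3G+\la\nabla t_3,\nabla G\ra=\frac{j\sin^2\omega}{\sin r}.
$$
Now integrate by parts, using $\Delta t_3=-2t_3$. The boundary terms on small circles around $r=0$ and $r=\pi$ tend to zero because $G$ is bounded. We obtain
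\begin{equation}\label{eq:G}
3\int_{\Sp^2}t_3G\,dA_0=\iint j\sin^2\omega\,dr\,d\omega .
\end{equation}
Here and below, double integrals are over $[0,\pi]\times[0,2\pi]$.

\emph{Step 4: the derivative of $\mathcal A$.} Let $\xi_a:=\Xi_\eta(a,0)$. This geodesic is orthogonal to the equator at $\xi_0$, so $\iota\xi_a=\xi_{-a}$. By symmetry, $\mathcal A(\xi_0)=0$. The first variation formula and dominated convergence show that
$$
\mathcal A':=\frac{d}{da}\Big|_{a=0}\mathcal A(\xi_a)=\frac3{|\Sigma|}\int_0^{2\pi}\!\!\int_0^{\ell(\omega)}(f\circ\Xi_\eta)\sin r\cos\omega\;J_\eta\,dr\,d\omega,
$$
where $\ell(\omega)$ is the distance to the cut locus. The Bonnet--Myers theorem gives $\ell\le\pi$. By Klingenberg's theorem \cite{Kli}, a two-sphere with curvature in $(0,K]$ has injectivity radius at least $\pi/\sqrt K$, so $\ell\ge\pi-C\eta$. On $[\pi-C\eta,\pi]$ we have $J_\eta=O(\eta)$. We may thus replace $\ell$ by $\pi$ at the cost of $O(\eta^2)$, both here and in the integral for $|\Sigma|$. With \eqref{eq:G},
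\begin{align*}
|\Sigma|&=4\pi+\eta\iint j\,dr\,d\omega+O(\eta^2),\\
|\Sigma|\,\mathcal A'&=4\pi+\eta\iint j\,(\sin^2\omega+3\sin^2r\cos^2\omega)\,dr\,d\omega+O(\eta^2).
\end{align*}
Consequently
$$
\mathcal A'=1+\frac{\eta}{4\pi}\iint j\cos^2\omega\,(3\sin^2r-1)\,dr\,d\omega+O(\eta^2).
$$
The function $\zeta(r)=\cos r\,(1+\cos r)$ satisfies $\zeta''+\zeta=3\sin^2r-1$ and $\zeta(\pi)=\zeta'(\pi)=0$. Two integrations by parts in $r$ and \eqref{eq:j} give
$$
\mathcal A'=1-\frac{\eta}{4\pi}\int_{\Sp^2}kP\,dA_0+O(\eta^2).
$$
By \eqref{eq:kP} we can fix $\eta>0$ such that $\mathcal A'>1$. For small $a>0$ we then have $\mathcal A(\xi_a)>a\ge\frac12d_\Sigma(\xi_a,\iota\xi_a)$, and we take $\xi=\xi_a$.
\end{proof}

The next lemma shows that the profile plays no part in the first order displacement near the pole of a suspension.

\begin{lemma}\label{lem:radial}
Let $n\ge3$ and let $\phi$ be a bounded Borel function on $[-1,1]$. Put
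$$
I_0:=\int_0^\pi\phi(\cos\tau)\sin^{n-1}\tau\,d\tau,\qquad I_1:=\int_0^\pi\phi(\cos\tau)\sin^{n-1}\tau\cos\tau\,d\tau .
$$
For $b\in[-1,1]$ write $\phi_{\delta,b}(\varrho):=\phi(\cos\delta\cos\varrho+b\sin\delta\sin\varrho)$. As $\delta\to0$, uniformly in $b$,
\begin{align*}
\int_0^\pi\phi_{\delta,b}(\varrho)\sin^{n-1}\varrho\,d\varrho&=I_0+o(1),\\
\int_0^\pi\phi_{\delta,b}(\varrho)\sin^{n}\varrho\,d\varrho&=\int_0^\pi\phi(\cos\tau)\sin^n\tau\,d\tau+n\,b\,\delta\,I_1+o(\delta).
\end{align*}
\end{lemma}

\begin{proof}
The argument of $\phi$ equals $A\cos(\varrho-\varrho_0)$, where $1-C\delta^2\le A\le1$ and $\varrho_0=b\delta+O(\delta^3)$. Substituting $\tau=\varrho-\varrho_0$ turns the second integral into
$$
\int_0^\pi\phi(A\cos\tau)\big(\sin^n\tau+nb\delta\sin^{n-1}\tau\cos\tau\big)d\tau+O(\delta^2).
$$
After the further substitution $z=A\cos\tau$, the factor $\phi(z)$ no longer depends on $A$. The weights of the two terms become
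$$
A^{-1}(1-z^2/A^2)_+^{(n-1)/2}\qquad\text{and}\qquad A^{-2}z\,(1-z^2/A^2)_+^{(n-2)/2}.
$$
The first is Lipschitz in $A$ and the second is continuous in $A$, uniformly in $z$. This proves the second formula. The same substitutions prove the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alexandrov}]
Take $\Sigma$, $f$ and $\xi$ from Proposition~\ref{prop:surface}, and define $c>0$ by
$$
2\mathcal A(\xi)=(1+2c)\,d_\Sigma(\xi,\iota\xi).
$$
Let $C(\Sigma)$ be the Euclidean cone over $\Sigma$. Let $X$ be the unit sphere of $\R^{n-2}\times C(\Sigma)$ with its angular metric, which is the $(n-2)$-fold spherical suspension of $\Sigma$. It is homeomorphic to $\Sp^n$ and has curvature at least $1$, since spherical suspension preserves this bound \cite{BGP}. The reflection $\iota$ extends to an isometry of $X$.

By \eqref{eq:eikonal}, the function $\hat f(a,\rho\theta):=\rho f(\theta)$ is $1$-Lipschitz on $\R^{n-2}\times C(\Sigma)$. Chords are shorter than arcs, so it is $1$-Lipschitz on $X$. It is odd under $\iota$.

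We view $X$ as the suspension of the unit sphere $\Sigma'$ of $\R^{n-3}\times C(\Sigma)$, with coordinates $(\varrho,\theta')\in[0,\pi]\times\Sigma'$. Then $d\mathcal H^n=\sin^{n-1}\varrho\,d\varrho\,d\theta'$ and $\hat f(\varrho,\theta')=\sin\varrho\,\hat f(\theta')$. Regard $\xi$ as a point of $\Sigma'$, and put $b(\theta'):=\cos d_{\Sigma'}(\xi,\theta')$.

For $\theta'=(a,\rho\theta)$ we have $b(\theta')=\rho\cos d_\Sigma(\xi,\theta)$. Under the normalized volume of $\Sigma'$, the variables $\rho$ and $\theta$ are independent and $\theta$ is uniform on $\Sigma$. The mean of $\rho^2$ is $3/n$, as on the round sphere of $\R^{n-3}\times\R^3$. Hence
\begin{equation}\label{eq:moments}
\int_{\Sigma'}\hat f\,d\theta'=0,\qquad\frac{n}{|\Sigma'|}\int_{\Sigma'}\hat f\,b\,d\theta'=\mathcal A(\xi).
\end{equation}

Let $x_\delta:=(\delta,\xi)$ and $y_\delta:=\iota x_\delta$. The distance in a suspension is given by
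$$
\cos d\big(x_\delta,(\varrho,\theta')\big)=\cos\delta\cos\varrho+b(\theta')\sin\delta\sin\varrho .
$$
Fix $\eps$ and apply Lemma~\ref{lem:radial} with $\phi(\cos\tau)=\varphi(\tau/\eps)$. Together with \eqref{eq:moments} it gives
$$
\int\hat f\,dm_{x_\delta}^{\varphi,\eps}=\delta\,\mathcal A(\xi)\frac{I_1}{I_0}+o(\delta).
$$
The corresponding integral for $y_\delta$ has the opposite sign. Moreover $0<d(x_\delta,y_\delta)\le\delta\,d_\Sigma(\xi,\iota\xi)$. Whenever $I_1>0$ we conclude that
$$
\liminf_{\delta\downarrow0}\frac{W_1(m_{x_\delta}^{\varphi,\eps},m_{y_\delta}^{\varphi,\eps})}{d(x_\delta,y_\delta)}\ge(1+2c)\frac{I_1}{I_0}.
$$
By dominated convergence, both $\eps^{-n}I_0$ and $\eps^{-n}I_1$ tend to $\int_0^\infty\varphi(r)r^{n-1}dr>0$ as $\eps\to0$. The right side therefore exceeds $1+c$ for all sufficiently small $\eps$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
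Let $\Theta_x(w):=\det D\exp_x(w)$. Then
$$
A_\eps f(x)=\frac{\int_{\mathbb B}f(\exp_x\eps\omega)\,\Theta_x(\eps\omega)\,d\omega}{\int_{\mathbb B}\Theta_x(\eps\omega)\,d\omega}
$$
is smooth in $(x,\eps)$ and even in $\eps$. Its Taylor remainder after order four is therefore $O(\eps^6)$ in $C^1$, and it suffices to identify the coefficients. We use the standard expansions
\begin{align*}
f(\exp_xw)&=\sum_{l\le4}\frac1{l!}\nabla^lf(w,\dots,w)+O(|w|^5),\\
\Theta_x(w)&=1-\tfrac16\Ric(w,w)-\tfrac1{12}(\nabla_w\Ric)(w,w)+O(|w|^4).
\end{align*}
The means of $w_iw_j$ and $w_iw_jw_kw_l$ over $\eps\mathbb B$ are
$$
\frac{\eps^2\delta_{ij}}{n+2}\qquad\text{and}\qquad\frac{\eps^4(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})}{(n+2)(n+4)} .
$$
By the identities $\dv\Hess f=\nabla\Delta f+\Ric(\nabla f)$ and $2\dv\Ric=\nabla\Sc$, the three double traces of $\nabla^4f$ add up to
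$$
3\Delta^2f+2\la\Ric,\Hess f\ra+\la\nabla\Sc,\nabla f\ra .
$$
Those of $\Hess f\otimes\Ric$ add up to $\Sc\,\Delta f+2\la\Ric,\Hess f\ra$, and those of $\nabla f\otimes\nabla\Ric$ to $2\la\nabla\Sc,\nabla f\ra$. These three sums enter with the coefficients $\frac1{24}$, $-\frac1{12}$ and $-\frac1{12}$. The mean of $(f\circ\exp_x-f(x))\,\Theta_x$ over $\eps\mathbb B$ is thus
$$
\frac{\eps^2\Delta f}{2(n+2)}+\frac{\eps^4\big(3\Delta^2f-2\la\Ric,\Hess f\ra-3\la\nabla\Sc,\nabla f\ra-2\,\Sc\,\Delta f\big)}{24(n+2)(n+4)}+O(\eps^6).
$$
The mean of $\Theta_x$ is $1-\eps^2\Sc/(6(n+2))+O(\eps^4)$. Dividing by it changes the coefficient $-2$ of $\Sc\,\Delta f$ into $-2+\frac{2(n+4)}{n+2}=\frac4{n+2}$, as claimed.
\end{proof}

\end{document}
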